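\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{B\"acklund transformations and algebraic relations for the full Painlev\'e XXV-Ermakov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Wronskian B\"acklund transformation and polynomial relations among solutions are known for the Painlev\'e XXV-Ermakov equation when its Laguerre invariant $A$ vanishes. This restriction is removed. A Schwarzian B\"acklund transformation changing $A$ into $-A$ is constructed, and it turns the solutions of the two equations into the points and lines of a projective plane. Four kinds of configurations, with five, six, seven and eight elements, are shown to carry polynomial relations with constant coefficients and no derivatives. When the associated linear equation has Galois group $\SL_3$, every set of solutions containing none of these configurations is algebraically independent. The general solution is written by square roots in terms of seven particular solutions, and the number seven is optimal. Examples with elliptic and polynomial coefficients are given.
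\end{abstract}

\section{Introduction}\label{intro}
Four solutions of a Riccati equation have a constant cross-ratio. This relation contains neither derivatives nor the coefficients of the equation, and it gives the general solution in terms of three particular ones. It is also the shortest possible: if there are no algebraic solutions, any three distinct solutions are algebraically independent (see e.g. \cite{Nagloo}). The aim of this paper is to obtain the corresponding results for the Painlev\'e XXV-Ermakov equation \cite{CF,CCFZ,Note}. We consider it with both signs of the coefficient $A$:
\begin{equation}\label{E}
yy''-\frac54y'^2+\frac23y^3\pm3Ay'+4By^2\mp2A'y-A^2=0. \tag{$E_\pm$}
\end{equation}
The equation arises from the second member of the Riccati chain through the Schwarzian derivative
\[
\{f,z\}=\left(\frac{f''}{f'}\right)'-\frac12\left(\frac{f''}{f'}\right)^2 .
\]
Carillo, Chichurin, Filipuk and Zullo \cite{CCFZ} showed that it is solved by
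\begin{equation}\label{yw}
y=3\frac{w''}{w}-\frac32\left(\frac{w'}{w}\right)^2-6B,
\end{equation}
where
\begin{equation}\label{lin}
w'''-4Bw'-2\left(B'\pm\frac A3\right)w=0.
\end{equation}
For the Painlev\'e XXV equation, satisfied by $\pm2A/y$, the linearization goes back to Gambier \cite{Gambier}. Musette and Conte \cite{MC} applied it to the Kaup-Kupershmidt equation.

Two families of B\"acklund transformations are given in \cite{CCFZ}. The first comes from the Wronskian of two solutions of (\ref{lin}) and leads to a polynomial relation among three solutions of (\ref{E}). The second has the form $y\mapsto f'^2y(f)$ and leads to the general solution in terms of a Schwarzian equation. The first family, the polynomial relation and this form of the general solution are all obtained under the assumption $A=0$, when the equation reduces to the Ermakov equation.

Here $A$ and $B$ are arbitrary functions, holomorphic in a disc. We denote by $K$ a field of meromorphic functions on the disc which is closed under differentiation and contains $\C$, $A$ and $B$. We denote by $G\subset\SL_3(\C)$ the differential Galois group over $K$ of (\ref{lin}) with the upper sign.

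We shall see that the solutions of $(E_+)$ and $(E_-)$ are labelled, respectively, by the points and the lines of a projective plane, and that incidence is a B\"acklund transformation. Let $y_s$ be the solution labelled by the point or line $s$. The \emph{star} of $s$ consists of $s$ and of all the elements incident with it. A \emph{triangle} consists of three non-collinear points and the three lines joining them. A set $S$ of points and lines is called \emph{admissible} if
\begin{itemize}
\item[(a)] $S$ has at most seven elements;
\item[(b)] every star contains at most four elements of $S$;
\item[(c)] $S$ contains no triangle;
\item[(d)] the union of the star of any point and the star of any line contains at most six elements of $S$.
\end{itemize}
The centres of the stars need not belong to $S$. Our main result is the following.

\begin{thm}\label{main}
Let $S$ be a finite set of points and lines.
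\begin{enumerate}
\item If $S$ is not admissible, the solutions $y_s$, $s\in S$, satisfy a nontrivial polynomial relation with constant coefficients. The polynomial depends only on the projective class of $S$, and not on $A$ and $B$.
\item If $S$ is admissible and $G=\SL_3$, the solutions $y_s$, $s\in S$, are algebraically independent over $K$.
\end{enumerate}
\end{thm}

For $(E_+)$ alone and $G=\SL_3$, this says that distinct solutions are independent exactly when there are at most seven of them and no five are collinear. The hypothesis $G=\SL_3$ cannot be weakened. For every other Galois group we compute the largest number of independent solutions, which is less than seven, although we do not list all the dependent sets.

Relations that involve derivatives are better known. The second member of the Riccati chain has a superposition rule in four solutions and their derivatives \cite{CL,GL}. Bounds on the number of independent solutions have been derived from the transitivity properties of Galois groups \cite{FM,FLLN}. Such arguments treat the pair $(y,y')$, on which the group acts. The group does not act on the values of $y$ alone, and the proof of Theorem \ref{main} rests instead on an interpolation problem for plane cubics and conics.

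In Section \ref{secB} the Schwarzian B\"acklund transformation is constructed. Section \ref{secW} extends the Wronskian transformation to every $A$ and gives two explicit relations. Theorem \ref{main} is proved in Section \ref{secM}. In Section \ref{secC} the transformations are shown to be the only ones of their kind. The general solution is obtained in Section \ref{secG}, and Section \ref{secE} contains two examples.

\section{The adjoint equation and a Schwarzian B\"acklund transformation}\label{secB}
It is convenient to work with the system
\begin{equation}\label{sys}
x'=\frac13y-\frac12x^2+2B,\qquad y'=\pm2A-2xy.
\end{equation}
If $y\not\equiv0$, the second equation defines
\begin{equation}\label{xy}
x=\frac{\pm2A-y'}{2y},
\end{equation}
and the left hand side of (\ref{E}) becomes $-2y^2(x'+\frac12x^2-\frac13y-2B)$. Hence (\ref{sys}) is equivalent to (\ref{E}). If instead we put $x=w'/w$, the first equation of (\ref{sys}) is (\ref{yw}). It gives $(yw^2)'=3w(w'''-4Bw'-2B'w)$, so the second equation, which reads $(yw^2)'=\pm2Aw^2$, is (\ref{lin}).

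Let $V_\pm$ be the solution spaces of (\ref{lin}). For $A\not\equiv0$ we have shown that (\ref{yw}) is a bijection between the projective plane $\mathbb P(V_\pm)$ and the solutions of (\ref{E}). For $A\equiv0$ the solution $y=0$ does not determine $x$, and in this case a solution will mean a pair $(x,y)$ satisfying (\ref{sys}).

The two equations (\ref{lin}) are adjoint to each other \cite{Gregus}. For $w\in V_+$ and $\tilde w\in V_-$, the Lagrange concomitant
\begin{equation}\label{pair}
\langle w,\tilde w\rangle=w\tilde w''-w'\tilde w'+w''\tilde w-4Bw\tilde w
\end{equation}
has zero derivative and defines a nondegenerate pairing. Thus the solutions of $(E_+)$ are the points of $\mathbb P(V_+)$ and the solutions of $(E_-)$ are its lines. From (\ref{yw}) we get
\begin{equation}\label{key}
y+\tilde y+\frac32(x-\tilde x)^2=\frac{3\langle w,\tilde w\rangle}{w\tilde w}.
\end{equation}
Therefore a point and a line are incident if and only if
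\begin{equation}\label{inc}
(x-\tilde x)^2=-\frac23(y+\tilde y).
\end{equation}

\begin{propn}\label{BT}
Let $y$ be a solution of (\ref{E}) and let $\Omega$ solve
\begin{equation}\label{schw}
\{\Omega,z\}=y-2B.
\end{equation}
Then, with $x$ as in (\ref{sys}) and (\ref{xy}), the function
\begin{equation}\label{bt}
\tilde y=-y-\frac38\left(x+\frac{\Omega''}{\Omega'}\right)^2
\end{equation}
solves $(E_\mp)$. As $\Omega$ varies, (\ref{bt}) gives exactly the solutions incident with $y$.
\end{propn}
\begin{proof}
We take the upper sign and put $\rho=\frac12(x+\Omega''/\Omega')$. By (\ref{sys}), equation (\ref{schw}) is equivalent to
\begin{equation}\label{ric}
\rho'=\rho^2-x\rho+\frac23y.
\end{equation}
For $\tilde x=x-\rho$ and $\tilde y=-y-\frac32\rho^2$ we find
\begin{align*}
\tilde x'&=-\tfrac13y-\tfrac12x^2+x\rho-\rho^2+2B=\tfrac13\tilde y-\tfrac12\tilde x^2+2B,\\
\tilde y'&=-2A+(x-\rho)(2y+3\rho^2)=-2A-2\tilde x\tilde y.
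\end{align*}
This is (\ref{sys}) with the lower sign, and (\ref{inc}) holds. Conversely, if $\tilde y$ is incident with $y$, subtracting the equations for $x'$ and $\tilde x'$ and using (\ref{inc}) gives (\ref{ric}) for $\rho=x-\tilde x$. Then $\Omega$ is found from $\Omega''=(2\rho-x)\Omega'$.
\end{proof}

For $A=0$ we may start from $y=0$ and $x=2\Omega'/\Omega-\Omega''/\Omega'$, where $\{\Omega,z\}=-2B$. Then (\ref{bt}) gives $\tilde y=-\frac32(\Omega'/\Omega)^2$, the Schwarzian solution of \cite[Section 5]{CCFZ}.

\section{Wronskians and the hexagon relation}\label{secW}
If $w_1,w_2\in V_+$, their Wronskian $w_{12}=w_1w_2'-w_1'w_2$ belongs to $V_-$ \cite{Gregus}. Since $w_{12}''=w_1'w_2''-w_1''w_2'+4Bw_{12}$, the number $\langle w,w_{12}\rangle$ is the Wronskian of $w,w_1,w_2$. So $w_{12}$ represents the line joining the points $w_1$ and $w_2$. This extends the first family of \cite{CCFZ} to every $A$.

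\begin{propn}\label{wron}
Two distinct solutions $y_1,y_2$ of $(E_+)$ have exactly one common transform (\ref{bt}). It is the solution of $(E_-)$ given by
\begin{equation}\label{y12}
y_{12}=-\frac{y_1+y_2}{2}-\frac38(x_1-x_2)^2-\frac{(y_1-y_2)^2}{6(x_1-x_2)^2}.
\end{equation}
\end{propn}
\begin{proof}
Two points lie on exactly one line. With $\rho_i=x_i-x_{12}$, equation (\ref{inc}) gives $y_{12}=-y_i-\frac32\rho_i^2$ for $i=1,2$. Hence
\[
\rho_1-\rho_2=x_1-x_2,\qquad \rho_1+\rho_2=-\frac{2(y_1-y_2)}{3(x_1-x_2)}.
\]
The mean of the two expressions for $y_{12}$ is then (\ref{y12}).
\end{proof}

In particular, two applications of (\ref{bt}) to one solution produce all the solutions. For $A=0$ the functions $y_1,y_2,y_{12}$ satisfy the polynomial relation of \cite[Section 3]{CCFZ}. By Theorem \ref{main} no such relation exists when $G=\SL_3$. Its place is taken by the following two.

\begin{propn}\label{hex}
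For all $A$ and $B$, and for the branches of the square roots determined by (\ref{inc}), the following statements hold.
\begin{enumerate}
\item If $y_1,y_2,y_3$ are non-collinear solutions of $(E_+)$, then
\begin{equation}\label{hexagon}
\begin{split}
&\sqrt{y_1+y_{12}}+\sqrt{y_2+y_{23}}+\sqrt{y_3+y_{13}}\\
&\qquad=\sqrt{y_2+y_{12}}+\sqrt{y_3+y_{23}}+\sqrt{y_1+y_{13}}.
\end{split}
\end{equation}
\item If $y_1,\dots,y_4$ are distinct transforms of one solution $\tilde y$, the four functions $\sqrt{y_i+\tilde y}$ have a constant cross-ratio.
\end{enumerate}
\end{propn}
\begin{proof}
Fix a value of $\sqrt{-3/2}$ and put $\sqrt{y+\tilde y}=\sqrt{-3/2}\,(x-\tilde x)$ for each incident pair. Both sides of (\ref{hexagon}) are then equal to
\[
\sqrt{-3/2}\,(x_1+x_2+x_3-x_{12}-x_{23}-x_{13}).
\]
In the second statement we may write $w_i=\phi+t_i\psi$ with constants $t_i$. Then $x_i-\tilde x$ is the image of $t_i$ under a M\"obius map independent of $i$, and the cross-ratio is that of the $t_i$.
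\end{proof}

Relation (\ref{hexagon}) expresses the closure of a hexagon of B\"acklund transformations. The product over the $32$ relative signs of the roots turns it into a form of degree $16$ in the six solutions. This form is not zero, because square roots of pairwise non-proportional linear forms are linearly independent.

\section{Classification of the algebraic relations among solutions}\label{secM}
We use the following facts of Picard-Vessiot theory \cite[Chapter 1]{PS}. Let $F$ be the field generated over $K$ by the entries of a fundamental matrix $g$, and let $\mathfrak g$ be the Lie algebra of $G$. Then $F$ has transcendence degree $\dim G$ over $K$. Each $\xi\in\mathfrak g$ defines a $K$-derivation of $F$ by $\partial_\xi g=g\xi$, and in this way $\mathfrak g\otimes F$ is identified with the space of all the $K$-derivations of $F$.

\subsection{Reduction to linear algebra}
Choose a basis $w_1,w_2,w_3$ of $V_+$ with Wronskian $1$. Points are now column vectors and lines are row vectors. Let $g(z)\in\SL_3$ have columns $(w_i,w_i',w_i''-2Bw_i)^T$. For the point $p=(1,X,Y)^T$ and the line $l$ with equation $Y=mX+n$, define
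\[
H(p)=3\left(Y-\tfrac12X^2\right),\qquad H(l)=-3\left(n+\tfrac12m^2\right).
\]
The matrix $g$ sends the point $w$ to $X=w'/w$, $Y=w''/w-2B$. By (\ref{pair}), it sends the line $\tilde w$ to $m=\tilde w'/\tilde w$, $n=2B-\tilde w''/\tilde w$. Hence, for points and lines alike,
\begin{equation}\label{H}
y_s(z)=H_s(g(z)),\qquad\text{where } H_s(\gamma)=H(\gamma\cdot s).
\end{equation}
The $H_s$ are rational functions on $\SL_3$ which do not depend on $A$ and $B$. Every polynomial relation among them holds among the $y_s$. If $G=\SL_3$, then $g$ is a generic point of $\SL_3$ over $K$, and every relation over $K$ among the $y_s$ is a $K$-linear combination of relations among the $H_s$. It remains to decide when the $H_s$ are algebraically independent.

We identify $\mathfrak{sl}_3$ with the matrices modulo scalars, that is, with the projective vector fields
\begin{equation}\label{field}
\begin{split}
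\dot X&=a_0+a_1X+a_2Y+X(c_1X+c_2Y),\\
\dot Y&=b_0+b_1X+b_2Y+Y(c_1X+c_2Y).
\end{split}
\end{equation}
The velocity of a line is determined by the identity $\dot mX+\dot n=\dot Y-m\dot X$ along the line. In particular
\begin{equation}\label{mdot}
\dot m=b_1+(b_2-a_1)m-a_2m^2+n(c_1+c_2m).
\end{equation}
For $N,\xi\in\mathfrak{sl}_3$ put
\[
\alpha_p(N,\xi)=\det(p,Np,\xi p),\qquad \alpha_l(N,\xi)=\det(l,lN,l\xi).
\]
Up to a nonzero factor, $\alpha_s$ is the determinant of the velocities of $s$ under $N$ and under $\xi$. We regard it as a linear form in $\xi$.

The field $N_t=\partial_X+(X+t)\partial_Y$, $t\in\C$, is a nilpotent matrix of rank two. It gives a line the velocity $(\dot m,\dot n)=(1,t-m)$. So, for $\xi$ as in (\ref{field}),
\begin{equation}\label{alpha}
\alpha_p(N_t,\xi)=\dot Y-(X+t)\dot X,\qquad \alpha_l(N_t,\xi)=\dot n+(m-t)\dot m.
\end{equation}
For $t=0$ these are $\dot H/3$ and $-\dot H/3$. By conjugation, the derivative of $H_s$ at $\gamma$ in the direction $\gamma\xi$ is $\alpha_s(\gamma^{-1}N_0\gamma,\xi)$, up to a nonzero factor independent of $\xi$.

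The nilpotent matrices form an irreducible variety which spans $\mathfrak{sl}_3$ and in which the conjugates of $N_0$ are dense. By the Jacobian criterion, Theorem \ref{main} is therefore a consequence of the following statement.

\begin{propn}\label{rank}
The forms $\alpha_s(N,\cdot)$, $s\in S$, are linearly independent for some nilpotent $N$, and hence for a general one, if and only if $S$ is admissible.
\end{propn}

If $N$ could be a general matrix, a criterion of this type would follow from Lov\'asz's theorem on Dilworth truncations \cite{Lovasz}. Since $N$ has to be nilpotent, we argue directly. Two classical facts are needed.
\begin{itemize}
\item[(I)] At most $2d+1$ distinct points of the plane, no $d+2$ of which are collinear, impose independent conditions on the forms of degree $d$ \cite[Proposition 1]{EGH}.
\item[(II)] In an $r$-dimensional space of polynomials in one variable, no nonzero element has a zero of order at least $r$ at a general point, because the Wronskian of a basis is not zero. The use of this fact in interpolation is as in \cite{CM}.
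\end{itemize}

\subsection{Proof of Proposition \ref{rank}}
\emph{Necessity.} For a nonempty set $T$, let $\mathfrak h_T$ be the space of the fields (\ref{field}) that fix every element of $T$. The forms $\alpha_s$, $s\in T$, vanish on $\mathfrak h_T+\C N$, and a general nilpotent $N$ is not in $\mathfrak h_T$. Their rank is thus at most $7-\dim\mathfrak h_T$.

The star of a line $L$ is fixed by the matrices $vL$, where $v$ is any column, and dually for the star of a point. A triangle is fixed by the matrices which are diagonal in the basis of its vertices. The union of the stars of a point $O$ and a line $L$ is fixed by the matrix $OL$. So a violation of (a), (b), (c) or (d) gives a subset $T$ with $8$, $5$, $6$ or $7$ elements and with $\dim\mathfrak h_T$ at least $0$, $3$, $2$ or $1$, respectively. In each case the forms are dependent.

\medskip
\emph{Sufficiency.} Let $S$ be admissible. If $|S|<7$, we add a general point. This point lies on no line of $S$, and every star containing it has at most two elements of the enlarged set. Hence the enlarged set is admissible, and we may assume $|S|=7$.

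Transposition exchanges points and lines and preserves the statement. So we may also assume that the number $k$ of lines in $S$ is at most $3$. For $N\ne0$ the seven forms are independent exactly when their common kernel is $\C N$. There are five cases.

\medskip
\emph{Case 1: $k\le1$.} If $k=0$, let $\Gamma=S$. If $k=1$, let $\Gamma$ consist of the six points of $S$ and a general point $q$ of the line $l\in S$. By (b), the line $l$ contains at most three points of $S$, and in both situations no five points of $\Gamma$ are collinear. By (I), the cubics through $\Gamma$ form a space of dimension three.

Take a smooth conic $C$ disjoint from $\Gamma$. None of these cubics contains $C$, since $\Gamma$ is not collinear. By (II), none of them vanishes on $C$ to order at least three at a general point $P\in C$. We may assume that the tangent at $P$ avoids $\Gamma$ and, if $k=1$, that $P\notin l$. Choose coordinates in which $C$ is $Y=X^2$ and $P$ is its point at infinity.

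By (\ref{field}), for each $t$ the polynomials $\dot Y-(X+t)\dot X$ fill the space
\begin{equation}\label{U}
U=\operatorname{span}\{1,\ X,\ Y,\ X^2,\ XY,\ X^3,\ Y^2-X^2Y\}.
\end{equation}
On $C$ the elements of $U$ have degree at most three in $X$, so as cubics they vanish at $P$ to order at least three. Hence no nonzero element of $U$ vanishes on $\Gamma$. Since $\dim U=7$, the forms $\alpha_p(N_t,\cdot)$, $p\in\Gamma$, are independent. This settles $k=0$.

For $k=1$ choose $t$ so that $q$ has abscissa $m-t$. Then (\ref{alpha}) gives $\alpha_l=(\dot Y-m\dot X)|_q=\alpha_q$, and the result follows.

\medskip
\emph{Case 2: $k\ge2$ and four points of $S$ lie on a line $L$.} Let $N$ be a general nilpotent matrix. The four points belong to an admissible set of seven points, so their forms are independent by Case 1. Their common kernel is therefore $\C N\oplus\{vL: v\in\C^3\}$. By (b), the other three elements of $S$ are outside the star of $L$. For them we have
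\[
\alpha_l(N,vL)=(lv)\det(l,lN,L),\qquad \alpha_p(N,vL)=(Lp)\det(p,Np,v),
\]
where $\det(l,lN,L)\ne0$ and $Lp\neq0$.

Suppose that these three forms vanish for some $v\ne0$. If $k=3$, the three lines pass through $v$, against (d). If $k=2$, then $v$ is the intersection $O$ of the two lines, and the remaining point $p$ satisfies $\det(p,Np,O)=0$. As $N$ is general, this forces $p=O$, again against (d). So the common kernel is $\C N$.

\medskip
In the remaining cases no four points of $S$ are collinear. In Cases 3 and 4 we choose a point $P$ and take a general line through $P$ as the line at infinity, with $P$ as the vertical direction. We use the nilpotent field $N=\partial_Y$, for which $\alpha_p=-\dot X$ and $\alpha_l=-\dot m$. The polynomial $\dot X$ has no term in $Y^2$, so it is either zero or the equation of a conic through $P$. Moreover, (\ref{mdot}) shows that
\begin{equation}\label{slopes}
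\dot X\equiv0\ \text{ and }\ \dot m=0\text{ for two lines of different slopes}\quad\Longrightarrow\quad \xi\in\C N.
\end{equation}

\emph{Case 3: $k=2$.} By (I), the five points lie on a unique conic. Choose $P$ outside this conic and outside the two lines. If $\xi$ is in the common kernel, then $\dot X$ vanishes at the five points, so $\dot X\equiv0$. Now (\ref{slopes}) applies.

\medskip
\emph{Case 4: $k=3$ and, for some line $l\in S$, the points of $S$ outside $l$ are not collinear.} By (I), the conics through the four points form a space of dimension two. By assumption none of them contains $l$. By (II), none of them has a double zero on $l$ at a general point $P\in l$. We use this $P$ and choose the coordinates so that $l$ is $X=0$.

For a nearby line $X=\mu Y+\nu$ with $\mu\ne0$, equation (\ref{mdot}) gives
\begin{equation}\label{limit}
\mu^2\dot m=b_1\mu^2+(b_2-a_1)\mu-a_2-\nu(c_1\mu+c_2),
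\end{equation}
which tends to $-a_2$ as $\mu,\nu\to0$. We claim that $a_2$ and the six forms $\alpha_s$, $s\ne l$, are independent. Indeed, if they all vanish, then $\dot X$ vanishes at the four points. Its restriction to $l$ is the constant $a_0$, so as a conic it has a double zero on $l$ at $P$. Hence $\dot X\equiv0$, and (\ref{slopes}) applies to the other two lines.

By (\ref{limit}) and continuity, the seven forms $\alpha_s$ are independent after a small rotation of the configuration $S$ about the origin. Equivalently, they are independent for $S$ itself and a conjugate of $N$.

\medskip
\emph{Case 5: $k=3$ and, for every line $l\in S$, the points of $S$ outside $l$ are collinear.} Suppose that three points of $S$ lie on a line $L$, and let $O$ be the fourth. A line of $S$ which misses $O$ must contain two of the three points, so it is $L$. Then $S$ lies in the union of the stars of $O$ and $L$, against (d).

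Thus the four points $p_i$ are in general position, and each line of $S$ joins two of them. By (c), the three lines are the edges of a tree on the four points. Let $N$ be a general nilpotent matrix and let $\xi$ be in the common kernel. There are numbers $\lambda_i$ and $\lambda_l$ such that
\[
\xi p_i\equiv\lambda_iNp_i \pmod{p_i},\qquad l\xi\equiv\lambda_l\,lN\pmod l.
\]
If $p_i\in l$, then $\lambda_i\,lNp_i=l\xi p_i=\lambda_l\,lNp_i$, and $lNp_i\ne0$. Since the tree is connected, all these numbers have the same value $\lambda$. The field $\xi-\lambda N$ fixes four points in general position, so it is zero.

This proves Proposition \ref{rank} and Theorem \ref{main}. \qed

\medskip
The map $(X,Y)\mapsto(\lambda X,\lambda^2Y)$ multiplies $H$ by $\lambda^2$, so the relations among the $H_s$ can be taken homogeneous. For $A\not\equiv0$, Theorem \ref{main} therefore holds also for the solutions $\pm2A/y_s$ of the Painlev\'e XXV equations.

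\subsection{Arbitrary Galois groups}
\begin{thm}\label{total}
For all $A$ and $B$, the largest number of solutions of $(E_+)$ that are algebraically independent over $K$ is
\[
\tau=\begin{cases}
7 & \text{if } G=\SL_3,\\
2 & \text{if } A\equiv0 \text{ and } \dim G=3,\\
\dim G & \text{otherwise.}
\end{cases}
\]
\end{thm}
\begin{proof}
Put $N(z)=g^{-1}N_0g$. By (\ref{H}), the derivation $\xi\in\mathfrak g\otimes F$ annihilates all the $y_p$ exactly when the cubic $p\mapsto\alpha_p(N(z),\xi)$ is zero. Since the space (\ref{U}) has dimension seven, this means $\xi\in F\,N(z)$. Hence $\tau=\dim G-1$ if $N(z)\in\mathfrak g$ for all $z$, and $\tau=\dim G$ otherwise.

Suppose that $N(z)\in\mathfrak g$ for all $z$. A proper subspace of $V_+$ invariant under $N(z)$ lies in $\ker N(z)^2=\{w: w(z)=0\}$. So a proper subspace invariant under $\mathfrak g$ is zero. Thus $\mathfrak g$ is an irreducible subalgebra of $\mathfrak{sl}_3$, and it is either $\mathfrak{sl}_3$ or the orthogonal algebra of a nondegenerate quadratic form $\Theta$.

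Consider the second alternative. The quadratic forms invariant under $N(z)$ are spanned by the values at $z$ of $w^2$ and of
\[
Q=ww''-\tfrac12w'^2-2Bw^2=\tfrac13yw^2,
\]
and $Q'=\frac23Aw^2$. Writing $\Theta=\phi(z)Q+\psi(z)w^2$ and differentiating, we get
\[
\phi'Q+\left(\tfrac23A\phi+\psi'\right)w^2+2\psi ww'=0\qquad\text{for all }w\in V_+ .
\]
The three forms $Q$, $w^2$, $ww'$ are linearly independent. So $\psi=0$, $\phi$ is a nonzero constant and $A\equiv0$.

Conversely, if $A\equiv0$, then $Q$ is constant and is preserved by $G$ and by every $N(z)$. If moreover $\dim G=3$, then $\mathfrak g$ is the orthogonal algebra of $Q$ and contains $N(z)$.
\end{proof}

A proper algebraic subgroup of $\SL_3$ has dimension at most six. Hence seven independent solutions exist only for $G=\SL_3$. At the other extreme, every three solutions are dependent over $K$ if and only if $A\equiv0$ or $\dim G\le2$.

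\section{Completeness of the B\"acklund transformations}\label{secC}
We first show that, for $G=\SL_3$, the transformations (\ref{bt}) and (\ref{y12}) are the only ones of their kind.

\begin{propn}
Suppose that $G=\SL_3$.
\begin{enumerate}
\item For $s\ne t$, the functions $y_s,y_s',y_t,y_t'$ are algebraically dependent over $K$ if and only if $y_t$ is a transform (\ref{bt}) of $y_s$.
\item Let $y_1,\dots,y_k$, $k\le3$, be solutions of $(E_+)$ with linearly independent $w_1,\dots,w_k$. The only solutions of $(E_+)$ or $(E_-)$ that are algebraic over $K(y_1,y_1',\dots,y_k,y_k')$ are the $y_i$ and the $y_{ij}$.
\end{enumerate}
\end{propn}
\begin{proof}
Here $A\not\equiv0$. By (\ref{xy}), the field $K(y_s,y_s')$ is generated by the coordinates of $g\cdot s$. Since $g$ is generic, the field generated by $y_s,y_s'$, $s\in S$, has transcendence degree $8-\dim\mathfrak h_S$, the dimension of the orbit of $S$. For two distinct elements this is three if they are incident and four if they are not, which gives the first statement.

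If $y_t$ is algebraic over this differential field, so is $y_t'$. Hence $y_t$ is algebraic over it exactly when $\mathfrak h_S$ fixes $t$. The stabilizer of $k\le3$ independent points fixes only these points and the lines joining them.
\end{proof}

The second family of \cite{CCFZ} is complete as well, for all $A$ and $B$.

\begin{propn}
Suppose that a local analytic transformation $\hat y(z)=\Phi(z,y(f(z)))$, with $f'\ne0$ and $\Phi_y\ne0$, maps $(E_+)$ into the equation of the same form with coefficients $\hat A,\hat B$. Then
\begin{equation}\label{point}
\hat y=f'^2y(f),\qquad \hat A=f'^3A(f),\qquad \hat B=f'^2B(f)-\tfrac12\{f,z\}.
\end{equation}
\end{propn}
\begin{proof}
The substitution (\ref{point}), with $\hat x=f'x(f)-f''/f'$, preserves the form of (\ref{sys}); this is the transformation of \cite[Section 4]{CCFZ}. After performing it we may assume $f(z)=z$. With $y=u^{-4}$ the equation reads
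\[
u''+3Au^4u'=Bu+\frac1{6u^3}-\frac12A'u^5-\frac14A^2u^9.
\]
Insert $\hat u=\phi(z,u)$ in the equation with coefficients $\hat A,\hat B$. The coefficient of $u'^2$ gives $\phi_{uu}=0$, so $\hat u=\beta_1(z)u+\beta_0(z)$. The terms without $u'$ show that $\beta_1u^{-3}-(\beta_1u+\beta_0)^{-3}$ is a polynomial in $u$. Hence $\beta_0=0$ and $\beta_1^4=1$. Thus $\hat y=y$ and the two equations coincide.
\end{proof}

\section{The general solution without derivatives}\label{secG}
Start from a solution $y_1$ of $(E_+)$ and take two of its transforms, denoted by $y_{12}$ and $y_{13}$. Let $y_2,y_4$ be two further transforms of $y_{12}$, and let $y_3,y_5$ be two further transforms of $y_{13}$. With the branches determined by (\ref{inc}), put
\[
\rho_i=\sqrt{-\tfrac23(y_i+y_{12})}\quad(i=1,2,4),\qquad
\kappa_i=\sqrt{-\tfrac23(y_i+y_{13})}\quad(i=1,3,5).
\]

\begin{propn}\label{gen}
For all $A$ and $B$, the solutions of $(E_+)$ are the functions
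\begin{equation}\label{super}
y=\sum_{i=1}^3\mu_iy_i+\frac32\sum_{1\le i<j\le3}\mu_i\mu_jd_{ij}^2,
\end{equation}
where $d_{12}=\rho_1-\rho_2$, $d_{13}=\kappa_1-\kappa_3$, $d_{23}=d_{13}-d_{12}$, and
\[
\mu_1+\mu_2+\mu_3=1,\qquad
\mu_1:\mu_2:\mu_3=C_1:C_2\,\frac{\rho_1-\rho_4}{\rho_4-\rho_2}:C_3\,\frac{\kappa_1-\kappa_5}{\kappa_5-\kappa_3},
\]
with an arbitrary constant point $(C_1:C_2:C_3)$. If $G=\SL_3$, the general solution is not algebraic over the field generated over $K$ by any six solutions of $(E_+)$ and $(E_-)$.
\end{propn}
\begin{proof}
The functions $w_1,w_2,w_3$ form a basis of $V_+$, and we normalize them so that $w_4=w_1+w_2$ and $w_5=w_1+w_3$. For $w=\sum C_iw_i$ put $\mu_i=C_iw_i/w$. Then (\ref{yw}) gives
\[
y=\sum\mu_i\left(y_i+\tfrac32x_i^2\right)-\tfrac32\left(\sum\mu_ix_i\right)^2,
\]
which is (\ref{super}) with $d_{ij}=x_i-x_j$. Since $\rho_i=x_i-x_{12}$ and $\kappa_i=x_i-x_{13}$, the $d_{ij}$ have the stated values. From $(w_1+w_2)x_4=w_1x_1+w_2x_2$ we get
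\[
\frac{w_2}{w_1}=\frac{x_1-x_4}{x_4-x_2}=\frac{\rho_1-\rho_4}{\rho_4-\rho_2},
\]
and similarly for $w_3/w_1$. The last statement holds because, by Theorem \ref{main}, seven general solutions are independent over $K$.
\end{proof}

\section{Examples and applications}\label{secE}
\subsection{An example with an elliptic coefficient}
Let $B=\frac34\wp(z)$ and let $A$ be a nonzero constant, so that (\ref{lin}) is a classical equation of Halphen \cite{Halphen}. The case $A=0$ is, up to a rescaling of $z$, the first example of \cite{CCFZ}. Consider the Lam\'e function
\[
w_a=\frac{\sigma(z+a)}{\sigma(z)}e^{-\zeta(a)z},\qquad x_a=\frac{w_a'}{w_a}=\zeta(z+a)-\zeta(z)-\zeta(a).
\]
We have $x_a'=\wp(z)-\wp(z+a)$, and the addition formulae \cite[Chapter XX]{WW} give
\[
x_a^2=\wp(z+a)+\wp(z)+\wp(a),\qquad x_a=-\frac12\,\frac{\wp'(z+a)+\wp'(a)}{\wp(z+a)-\wp(a)}.
\]
It follows that (\ref{sys}) holds with the upper sign for
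\[
y_a=\tfrac32\bigl(\wp(a)-\wp(z+a)\bigr),\qquad \wp'(a)=\tfrac43A.
\]
Suppose that the last equation has three distinct roots $a_1,a_2,a_3$ modulo periods. Then the values $\wp(a_i)$ are distinct. Since $w_a''=(2\wp(z)+\wp(a))w_a$, the $w_{a_i}$ form a basis of $V_+$. The general solution is (\ref{super}) with $y_i=y_{a_i}$, $d_{ij}=x_{a_i}-x_{a_j}$ and $\mu_i$ proportional to $C_iw_{a_i}$.

The functions $y_{-a_j}$ solve $(E_-)$. For $i\neq j$ the product $w_{a_i}w_{-a_j}$ is not elliptic, by Abel's theorem. The left hand side of (\ref{key}) is elliptic, so $y_{a_i}$ and $y_{-a_j}$ must be incident. The six solutions thus form a triangle, and (\ref{hexagon}) becomes
\[
\sum_{i\ne j}\pm\sqrt{\wp(z+a_i)+\wp(z-a_j)-\wp(a_i)-\wp(a_j)}=0.
\]
Over the field of elliptic functions the group $G$ is diagonal, so $\tau\le2$.

\subsection{An example with polynomial coefficients}
The hypothesis $G=\SL_3$ can be checked by the standard local method (see \cite{Katz} and \cite[Chapter 3]{PS}). Let $K=\C(z)$, let $A$ be a polynomial whose degree $d$ is not divisible by $3$, and let $B$ be zero or a polynomial of degree less than $2d/3$.

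The formal solutions of (\ref{lin}) at infinity have exponential parts
\[
q_j=c\,\omega^jz^{1+d/3}+\dots,\qquad j=0,1,2,\quad \omega=e^{2\pi i/3},\quad c\ne0.
\]
The group $G$ contains the exponential torus, whose dimension is the rank of the additive group generated by the $q_j$. This rank is at least two, so the exponential torus is a maximal torus of $\SL_3$. The group $G$ also contains the formal monodromy, which permutes the $q_j$ cyclically because $3\nmid d$. Hence $G$ is irreducible.

Moreover $G$ is connected. Indeed, the solutions of (\ref{lin}) are entire, and an algebraic function which is meromorphic in $\C$ is rational. A connected irreducible subgroup of $\SL_3$ of rank two is $\SL_3$ itself.

For instance, take $A=z$ and $B=0$. Any eight solutions of
\[
yy''-\frac54y'^2+\frac23y^3+3zy'-2y-z^2=0
\]
satisfy a polynomial relation with constant coefficients. Seven distinct solutions are algebraically independent over $\C(z)$ if and only if no five of them come from a two-dimensional space of solutions of $w'''=\frac23zw$.

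\end{document}
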